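\documentclass[preprint,nofootinbib,amsmath,amssymb,amsfonts,aps,prd]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\GHS}{\Omega_{\textsc{ghs}}}

\begin{document}

\title{Measure and Locality in Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Liouville measure of general relativity yields probabilities only after it has been regularized and a meaning has been given to ``nearly homogeneous.'' Schiffrin and Wald showed that one natural prescription gives opposite verdicts on inflation according to the time at which it is imposed. On minisuperspace the disagreement can be repaired by changing the prescription with time. We prove that no local repair is possible once inhomogeneities are admitted. We consider gravity on a 3-torus coupled to a scalar field with any nonconstant, nonnegative, analytic potential of subcritical growth. We allow as a weight any smooth function of finitely many spatial integrals of local expressions in the initial data. We show that: (1) In the nonlinear theory, if two such weights define the same ensemble at two different values of the mean curvature, then they are locally constant on minisuperspace and independent, to all orders, of the amplitude of a circularly polarized gravitational wave. They therefore regulate neither the volume divergence nor the size of such waves. (2) No sharp local cutoff with regular boundary and finite, nonzero minisuperspace measure can be reproduced by another such cutoff at a different time. (3) For linear perturbations, any two local ensembles specified at different times disagree completely when the volume cutoff is removed: some property has probability one in the first and probability zero in the second. Thus every local regularization singles out an epoch.
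\end{abstract}

\maketitle
\tableofcontents
\newpage

\section{Introduction}

Claims that our universe is typical, or that it is finely tuned, presuppose a way of counting universes. The symplectic form of general relativity appears to supply one. Its attraction is that the resulting Liouville measure does not depend on the time at which the counting is done. However, its restriction to Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) models, the Gibbons-Hawking-Stewart (GHS) measure \cite{GHS}, is infinite \cite{HP}. It must be multiplied by a weight, such as a cutoff on the size of the universe, before it gives probabilities. The purpose of this paper is to determine whether this can be done, using local quantities, without selecting a preferred time.

Schiffrin and Wald \cite{SW} analyzed the simplest attempt. For a quadratic potential, a cutoff on the scale factor imposed early makes sixty $e$-folds of inflation almost certain, as found by Carroll and Tam \cite{CT}. The same cutoff imposed late gives a probability of order $10^{-80}$, as found by Gibbons and Turok \cite{GT}. Schiffrin and Wald then included finitely many linear perturbations, with one particular definition of ``small,'' and found that the conflict persists. These examples leave open whether better choices would remove it.

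On minisuperspace, better choices do exist. Corichi and Karami \cite{CK}, Kaya \cite{Kaya}, and Corichi and Sloan \cite{CS} described how a cutoff is deformed by evolution. If the deformed cutoff is used at the later time, the two calculations agree. Sloan \cite{Sloan} extended this reweighting to finitely many linear modes, and Remmen and Carroll \cite{RC} studied a conserved measure on the plane of the scalar field and its velocity. One might therefore hope that some expression in the volume, the scalar field, the shear, the curvature, and their derivatives would do the same job in the full theory.

We shall prove that there is no such expression. In section \ref{weights} we define local weights. They may involve any finite number of derivatives, and the weights used at different times need not have the same form. In section \ref{linear} we show that the equation obeyed by cosmological perturbations has no invariant that is polynomial in the wavenumber at two different times. In section \ref{nonlinear} we use this to prove our main result, Theorem \ref{main}: {\em no local weight that gives minisuperspace finite, nonzero measure can be reproduced by a local weight at another time.} The obstruction comes from the backreaction of gravitational waves, so it is seen neither on minisuperspace nor in linear theory. The proof uses exact solutions of the nonlinear equations, and needs no slow roll approximation or short wavelength cutoff. In section \ref{removal} we show that, for linear perturbations, the disagreement between two times becomes total as the volume cutoff is removed (Theorem \ref{total}). A conflict of the ``zero versus one'' type found in \cite{SW} thus occurs for every pair of local ensembles.

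The closest earlier theorem known to us is due to Torre \cite{Torre}, building on work with Anderson \cite{TA}. It states that vacuum gravity in a closed universe has no nontrivial local integral that takes the same value on all Cauchy surfaces. Our hypothesis is much weaker, since it compares two different functionals on just two surfaces. We also allow scalar matter and nonlinear functions of integrals. Our conclusion, on the other hand, concerns only certain solutions near FLRW. Other general obstructions, such as the absence of translation invariant measures in infinite dimensions \cite{Curiel}, do not involve the dynamics and do not address the choice of time.

Several matters lie outside our scope. We treat only spatially flat backgrounds; for closed models, restrictions on the whole history can give a finite measure \cite{Page}. We do not exclude nonlocal weights, which can always be obtained by choosing a weight at one time and transporting it with the field equations. Finally, we do not ask whether a theory of initial conditions might justify preferring some epoch. We show that anyone who regularizes locally has expressed such a preference.

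\section{Regularizations of the Liouville Measure} \label{weights}

We set $8\pi G=1$, take space to be $\Sigma=\mathbb R^3/\mathbb Z^3$, and take the matter to be a minimally coupled scalar field $\varphi$. Writing $V_\varphi=dV/d\varphi$, we assume throughout that the potential is real analytic and not constant, and that
\be \label{V}
V\geq0\,,\qquad V+|V_\varphi|\leq c_0\,e^{\mu|\varphi|}\quad\text{for some } 0<\mu<\sqrt6\,.
\ee
This includes all nonconstant nonnegative polynomials, natural inflation, and the Starobinsky potential. The letter $c$ denotes positive constants that may change from line to line, and $f\asymp g$ means that $f/g$ lies between two positive constants.

\subsection{Regularization on Minisuperspace}

Flat FLRW solutions satisfy
\be \label{FLRW}
3H^2=\tfrac12\dot\varphi^2+V\,,\qquad \ddot\varphi+3H\dot\varphi+V_\varphi=0\,,\qquad \dot H=-\tfrac12\dot\varphi^2\,.
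\ee
A prime will denote a derivative with respect to conformal time $\eta$, and $\Ht=a'/a=aH$. It follows from \eqref{FLRW} that
\be \label{U}
\frac{a''}{a}=a^2V-\Ht^2\,.
\ee
The canonical variables are $\chi=(a,\varphi,p_a,p_\varphi)$, with $p_a=-6a^2H$ and $p_\varphi=a^3\dot\varphi$. The symplectic form is
\be
\omega=dp_a\wedge da+dp_\varphi\wedge d\varphi\,.
\ee

Fix $H_1>H_2>0$. Let $\mathcal S_i$ be the two dimensional manifold of FLRW data with $H=H_i$ and $\dot\varphi\neq0$. On it, $\omega$ is nondegenerate and gives
\be
\GHS=3a^2|\dot\varphi|\,da\,d\varphi\,.
\ee
Let $\mathcal S_{12}\subset\mathcal S_1$ be the open set of data whose solutions cross $\mathcal S_2$, and let $E:\mathcal S_{12}\to\mathcal S_2$ be the evolution map. Multiplying $a$ by a constant takes solutions to solutions, and we call the orbits of this scaling {\em rays}. Each component of $\mathcal S_{12}$ is an open union of rays, so it has infinite measure. For $V=\frac12m^2\varphi^2$, the set $\mathcal S_{12}$ contains all but finitely many rays.

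The map $E$ preserves $\GHS$. Hence a weight $f_1$ at $H_1$ gives the same probabilities as the weight $f_2=f_1\circ E^{-1}$ at $H_2$. For example, the early cutoff $a\leq a_c$ is equivalent to the late cutoff $a\leq a_ce^{N}$, where $N(\varphi,\dot\varphi)$ is the number of $e$-folds between the two slices \cite{CK,CS}. Both are conditions on the instantaneous state. On minisuperspace, therefore, there is no obstruction to agreement.

\subsection{Local Weights for General Relativity}

General initial data consist of a metric $h_{ab}$, an extrinsic curvature $K_{ab}$, the field $\varphi$, and its normal derivative $\Pi$. As in \cite{SW}, we use the mean curvature $K=3H$ as time. A {\em local integral} is a quantity
\be
Q=\int_\Sigma F\,\sqrt h\,d^3x\,,
\ee
where $F$ is a smooth function of the data and finitely many of their spatial derivatives, and is a scalar under orientation preserving changes of coordinates. A {\em local weight} is a function
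\be
w=G(Q^1,\dots,Q^r)\,,
\ee
where $G$ is smooth and the $Q^j$ are local integrals. Both $F$ and $G$ need only be defined near the FLRW data under consideration. A {\em local cutoff} is a condition $w\leq0$. We write $f$ for the restriction of $w$ to FLRW data.

The volume cutoffs of \cite{GT,SW} are local. Every smooth function of $(a,\varphi,\dot\varphi)$ is the restriction of a local weight, as one sees by taking $F=1,\varphi,\Pi$. One may also include integrals of the shear, the Weyl curvature, and their derivatives, so as to express the requirement that the universe be nearly homogeneous.

\subsection{Exact Gravitational Wave Sectors} \label{sectors}

It would be unsatisfactory to compare weights using truncated equations of motion, since any disagreement could be blamed on the truncation. We avoid this by using the fact that a circularly polarized standing wave on the torus extends to an exact solution of Bianchi type VII$_0$ \cite{Lukash,Rendall}.

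Let $\mathbf k\in2\pi\mathbb Z^3$ be nonzero, let $k=|\mathbf k|$, and choose oriented Cartesian coordinates with $kz=\mathbf k\cdot\mathbf x$. Put
\be
\sigma_1=\cos\tfrac{kz}{2}\,dx+\sin\tfrac{kz}{2}\,dy\,,\qquad
\sigma_2=-\sin\tfrac{kz}{2}\,dx+\cos\tfrac{kz}{2}\,dy\,,
\ee
and consider
\be \label{metric}
ds^2=a^2\left[-d\eta^2+e^{-4\gamma}dz^2+e^{2\gamma}\left(e^{2\beta}\sigma_1^2+e^{-2\beta}\sigma_2^2\right)\right],
\ee
where $a,\gamma,\beta,\varphi$ are functions of $\eta$. The components depend on position only through $\cos kz$ and $\sin kz$, so the metric is well defined on the torus. We call this family the {\em sector} of $\mathbf k$. Every sector contains minisuperspace, as the solutions with $\beta=\gamma=0$.

The slices of constant $\eta$ have mean curvature $3H=3\dot a/a$, and
\be
K_{ab}K^{ab}=3H^2+6\dot\gamma^2+2\dot\beta^2\,,\qquad
{}^{(3)}R=-\frac{k^2e^{4\gamma}}{2a^2}\sinh^22\beta\,.
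\ee
These are diagonal models of Bianchi class A, for which the reduced action gives all of Einstein's equations \cite{MT}. With $p_\gamma=6a^2\gamma'$ and $p_\beta=2a^2\beta'$, they are Hamilton's equations in $\eta$, together with the constraint $\mathcal H=0$, for
\be \label{Ham}
\mathcal H=\mathcal H_0+\frac{p_\gamma^2}{12a^2}+\frac{p_\beta^2}{4a^2}+\frac{k^2a^2e^{4\gamma}}{4}\sinh^22\beta\,,\qquad
\mathcal H_0=-\frac{p_a^2}{12}+\frac{p_\varphi^2}{2a^2}+a^4V\,.
\ee
To first order, $(a^2\beta')'=-k^2a^2\beta$. Equivalently, $u=a\beta$ satisfies
\be \label{mode}
u''+(k^2-U)u=0
\ee
with $U=a''/a$.

The restriction of a local weight to the sectors has the following properties.
\begin{itemize}
\item[(L1)] It is a smooth function of $(\chi,p_\gamma,\beta,\beta')$ and $ke^{2\gamma}$, the same function for all sectors. At $\gamma=0$, its Taylor coefficients in $(p_\gamma,\beta,\beta')$ are polynomials in $k$. At $\beta=\beta'=0$ it is independent of $k$.
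\item[(L2)] It is even in $(\beta,\beta')$, and its Taylor series has no term linear in $p_\gamma$ alone.
\item[(L3)] If $k$ is set to zero in this function, the result is independent of $\beta$.
\end{itemize}
To see this, note that translations in $x,y$ and screw motions along $z$ preserve the data on the covering space. Each $F$ is therefore constant in space, and $Q=a^3F|_{z=0}$. A constant rescaling of the coordinates removes $\gamma$ and replaces $k$ by $ke^{2\gamma}$. The spatial derivatives of the data at $z=0$ are polynomials in this quantity, and they vanish when $\beta=\beta'=0$. The chain rule now gives (L1). A rotation by $\pi/2$ about the $z$ axis reverses $(\beta,\beta')$. Also, $p_\gamma$ alone adds a constant traceless tensor to $K_{ab}$, which cannot change a scalar at first order about isotropic data. This gives (L2). For $k=0$, a constant rescaling of $x$ and $y$ removes $\beta$, which gives (L3).

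Since $\dot H\neq0$ on $\mathcal S_1$ and $\mathcal S_2$, the implicit function theorem extends $E$ smoothly to a neighborhood of $\mathcal S_{12}$ in each sector. It maps constrained data with $H=H_1$ to constrained data with $H=H_2$. These data form six dimensional phase spaces, whose Liouville measure $\Omega$ is exactly preserved by $E$. Thus $w_1\Omega$ and $w_2\Omega$ give the same relative probabilities precisely when $w_1$ is a constant multiple of $w_2\circ E$. If $f_1$ does not vanish identically, the constant is fixed on minisuperspace, so it is common to all sectors and can be absorbed into $w_2$.

Accordingly, we say that $w_1$ and $w_2$ {\em agree} if
\be \label{agree}
w_1=w_2\circ E
\ee
on some neighborhood of $\mathcal S_{12}$ in each sector. The neighborhood may shrink arbitrarily fast as $k\to\infty$. Weights that assign equal values to each solution of the full theory certainly agree in this sense, so we shall not need to construct a Liouville measure in infinite dimensions.

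\section{Nonexistence of Local Invariants for Linear Perturbations} \label{linear}

An example shows what has to be excluded. In a radiation filled universe $U=0$, and $u'^2+k^2u^2$ is conserved by \eqref{mode}. In a dust filled universe, or in de Sitter spacetime, $U=2/\eta^2$, and
\be \label{dust}
\left(k^4-\frac{k^2}{\eta^2}+\frac1{\eta^4}\right)u^2+\frac{2}{\eta^3}\,uu'+\left(k^2+\frac1{\eta^2}\right)u'^2
\ee
is conserved. Both expressions are positive definite and polynomial in $k$. These spacetimes thus admit a time independent notion of a ``small'' wave that involves finitely many derivatives. Such expressions are Lewis invariants \cite{Lewis}, and the functions $U$ that admit polynomial ones at all times are the stationary solutions of the Korteweg--de Vries hierarchy \cite{Novikov,GD}. (For a recent application of that hierarchy to graviton production, see \cite{AS}.)

We shall show that an invariant that is polynomial at two times is polynomial at all times, and that this is incompatible with the way in which a scalar field universe begins.

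\subsection{Behavior Near the Big Bang}

Call an expanding FLRW solution {\em kinetic} if $e^{\mu|\varphi|}/H^2\to0$ as $a\to0$. The generic dominance of kinetic energy near the singularity is well known \cite{BGKZ,Foster}. We prove the version that we need.

\begin{lemma} \label{bang}
(a) The kinetic solutions form an open, dense union of rays in $\mathcal S_{12}$, whose complement has GHS measure zero.

(b) For a kinetic solution, we may put $\eta=0$ at $a=0$. Then $a^2\asymp\eta$ and $|\dot\varphi|/H\to\sqrt6$ as $\eta\to0$.

(c) Consider any solution of the FLRW equations linearized about a kinetic solution. After an infinitesimal translation of $\eta$ is added to it, the variation $W$ of $a''/a$ at fixed $\eta$ is $O(\eta^{-2})$.
\end{lemma}

\begin{proof}
Use $\tau=-\ln a$ as time. With $\Pi=\dot\varphi$, \eqref{FLRW} gives
\be \label{tau}
\partial_\tau\varphi=-\frac{\Pi}{H}\,,\qquad
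\partial_\tau\Pi=3\Pi+\frac{V_\varphi}{H}\,,\qquad
\partial_\tau\ln H=3-\frac{V}{H^2}\,.
\ee
Since $|\partial_\tau\varphi|\leq\sqrt6$ and $0\leq\partial_\tau\ln H\leq3$, solutions extend to $\tau=\infty$. Put $\rho=e^{\mu|\varphi|}/H^2$ and $\nu=3-\sqrt6\mu/2>0$. Then, almost everywhere,
\be
\partial_\tau\ln\rho\leq-2\nu+2c_0\rho\,.
\ee
If $\rho$ ever falls below $\rho_0=\nu/(2c_0)$, it is $O(e^{-\nu\tau})$ thereafter. A solution is therefore kinetic if and only if $\rho<\rho_0$ at some time, which is an open condition.

Now consider the non-kinetic points in a bounded region of the $(\varphi,\Pi)$ plane at $\tau=0$. For $\tau>0$ they satisfy
\be
|\varphi|\leq c+\sqrt6\,\tau\,,\qquad
|\Pi|\leq\sqrt6H\leq c\,e^{\mu|\varphi|/2}\leq c\,e^{(3-\nu)\tau}\,.
\ee
They thus occupy an area of at most $c(1+\tau)e^{(3-\nu)\tau}$. On the other hand, $6H\,\partial H/\partial\varphi=V_\varphi$ and $6H\,\partial H/\partial\Pi=\Pi$, so the flow \eqref{tau} on this plane has divergence exactly $3$. It multiplies areas by $e^{3\tau}$. The original area must therefore be zero. An invariant set of zero area meets a transverse curve in a set of zero length. This proves (a).

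For a kinetic solution, $V/H^2$ and $V_\varphi/H^2$ are $O(e^{-\nu\tau})$. By \eqref{tau}, $a^3H$ tends to a positive limit. Hence $\Ht\asymp e^{2\tau}$ and $\eta=\int_\tau^\infty d\tau/\Ht\asymp a^2$. The constraint gives $|\dot\varphi|/H\to\sqrt6$. This proves (b).

For (c), let $\psi$ and $\lambda$ be the variations of $\varphi$ and $\ln H$ at fixed $\tau$. The variation of $V/H^2$ is $\Delta=(V_\varphi\psi-2V\lambda)/H^2$. For large $\tau$ we have $\partial_\tau\varphi=\pm(6-2V/H^2)^{1/2}$, so
\be
\partial_\tau\lambda=-\Delta\,,\qquad \partial_\tau\psi=\mp(6-2V/H^2)^{-1/2}\Delta\,.
\ee
This linear system has integrable coefficients, so $\psi$ and $\lambda$ are bounded. The variation of $\eta$ at fixed $\tau$ obeys $\partial_\tau\delta\eta=\lambda/\Ht$. The integration constant is the freedom to translate $\eta$, and we choose
\be
\delta\eta=-\int_\tau^\infty\frac{\lambda\,d\tau}{\Ht}=O(\Ht^{-1})\,.
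\ee
By \eqref{U}, $U=a''/a=\Ht^2(V/H^2-1)$. Its variation at fixed $\tau$ is $O(\Ht^2)$, and $U'=O(\Ht^3)$. Therefore $W=\delta U|_\tau-U'\delta\eta=O(\Ht^2)=O(\eta^{-2})$.
\end{proof}

\subsection{Invariants of the Mode Equation}

The next lemma allows for a source term, which will later represent backreaction. Call a set $\mathcal K\subset(0,\infty)$ {\em large} if the number of its elements below $R$ is not $O(R)$ as $R\to\infty$. Any interval is large. So is the set of wavenumbers $2\pi|\mathbf n|$ with $\mathbf n\in\mathbb Z^3\setminus\{0\}$, since every positive integer congruent to $1$ modulo $4$ is a sum of three squares.

\begin{lemma} \label{rigid}
Let $0<\eta_1<\eta_2$, and let $U$ and $W$ be real analytic on $(0,\eta_2]$. Suppose that near $\eta=0$ we have $W=O(\eta^{-2})$ and $U=Z''/Z$, with $Z^2\asymp\eta$. Let $P_1,P_2$ be homogeneous polynomials of degree $n\geq1$ in two variables, whose coefficients are polynomials in $k$. Let $\theta$ be a constant, and if $n\neq2$ take $W=0$ and $\theta=0$. Suppose that
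\be \label{two}
P_2(u,u')\big|_{\eta_2}-P_1(u,u')\big|_{\eta_1}=\int_{\eta_1}^{\eta_2}(W+\theta k^2)\,u^2\,d\eta
\ee
for all $k$ in a large set and all solutions of \eqref{mode}.

(a) If $\theta=0$, then $P_1=P_2=0$ and $W=0$.

(b) If $\theta\neq0$ and $W=0$, then $\eta^2U$ is constant.
\end{lemma}

\begin{proof}
{\bf Step 1: Complex wavenumbers.} On a compact interval, a solution of \eqref{mode} with fixed initial data is entire in $k$. It and its first derivative are bounded by $c(1+|k|)e^{c|\mathrm{Im}\,k|}$. The difference of the two sides of \eqref{two} is thus a polynomial in the initial data whose coefficients are entire functions of exponential type. By Jensen's formula \cite{Titchmarsh}, such a function either vanishes identically or has $O(R)$ zeros in $|k|\leq R$. Hence \eqref{two} holds for all complex $k$.

For $0<\eta\leq\eta_2$, define a homogeneous polynomial $P_\eta$ by requiring, for all solutions,
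\be \label{Peta}
P_\eta(u,u')\big|_\eta=P_1(u,u')\big|_{\eta_1}+\int_{\eta_1}^{\eta}(W+\theta k^2)\,u^2\,d\xi\,.
\ee
Its coefficients are entire of exponential type in $k$ and analytic in $\eta$. By \eqref{two}, it can equally be computed starting from $P_2$ at $\eta_2$.

{\bf Step 2: $P_\eta$ is polynomial in $k$.} We bound it on both axes and apply the Phragm\'en--Lindel\"of principle, a device familiar from inverse spectral theory \cite{Bennewitz}. Fix $\eta\in(\eta_1,\eta_2)$, on which the constants may depend. Let $\ell=\eta_2-\eta_1$, and let $d$ bound the degrees in $k$ of $P_1$ and $P_2$. For large real $k$, Step 1 shows that the coefficients of $P_\eta$ are $O(|k|^{d+2n})$.

Now let $k=\pm i\kappa$ with $\kappa$ large, so that $u''=(\kappa^2+U)u$ with $0<\kappa^2+U\leq2\kappa^2$ on $[\eta_1,\eta_2]$. Let $u_1,u_2$ be the solutions with
\be
u_1(\eta_1)=0\,,\qquad u_2(\eta_2)=0\,,\qquad u_1(\eta)=u_2(\eta)=1\,.
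\ee
Both are nonnegative and convex, with $u_1$ increasing and $u_2$ decreasing. Write $\|u\|=|u|+|u'|$. Convexity gives $u_1'(\eta_1)\leq1/(\eta-\eta_1)$, and $u_1''\leq2\kappa^2$ on $[\eta_1,\eta]$. Treating $u_2$ in the same way, we get
\be \label{one}
\|u_1\|\leq c\kappa^2\ \text{ on }[\eta_1,\eta]\,,\qquad
\|u_2\|\leq c\kappa^2\ \text{ on }[\eta,\eta_2]\,.
\ee
The Wronskian $\mathcal W=u_1'u_2+u_1|u_2'|$ is constant. Evaluating it at $\eta$ gives $1/\ell\leq\mathcal W\leq c\kappa^2$. Since $u_1\leq\ell u_1'$ by convexity,
\be \label{prod}
u_1u_2\leq\ell\,\mathcal W\leq c\kappa^2\quad\text{on }[\eta_1,\eta_2]\,.
\ee
At $\eta_1$ we have $u_1=0$, $u_1'u_2=\mathcal W$, and $|u_2'|\leq(\ell^{-1}+2\kappa^2\ell)\,u_2$. With the corresponding statements at $\eta_2$, this yields
\be \label{ends}
\|u_1\|\,\|u_2\|\leq c\kappa^4\quad\text{at }\eta_1\text{ and at }\eta_2\,.
\ee

Evaluate the symmetric multilinear form associated with $P_\eta$ on $j$ copies of $u_1$ and $n-j$ copies of $u_2$. If $j\geq n/2$, compute it from $\eta_1$. Pair each $u_2$ with a $u_1$ using \eqref{ends}, and bound the remaining factors using \eqref{one}. For $n=2$, bound the integral using \eqref{one} or \eqref{prod}. The result is $O(\kappa^{d+2n})$. If $j<n/2$, do the same from $\eta_2$. The data $(0,1)$ and $(1,0)$ at $\eta$ belong to the solutions
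\be
\frac{u_1-u_2}{\mathcal W}\qquad\text{and}\qquad
\frac{|u_2'(\eta)|\,u_1+u_1'(\eta)\,u_2}{\mathcal W}\,,
\ee
in which the coefficients of $u_1$ and $u_2$ are bounded. Thus the coefficients of $P_\eta$ are $O(|k|^{d+2n})$ on the imaginary axis as well.

By the Phragm\'en--Lindel\"of principle \cite{Titchmarsh}, a function of exponential type that obeys a polynomial bound on the edges of a quadrant obeys a bound of the same degree inside. Liouville's theorem on entire functions then shows that $P_\eta$ is a polynomial in $k$ of degree at most $d+2n$. Its higher Taylor coefficients in $k$ are analytic in $\eta$ and vanish on $(\eta_1,\eta_2)$. They therefore vanish on all of $(0,\eta_2]$.

{\bf Step 3: The limit $\eta\to0$.} Let $C(k,\eta)=P_\eta(0,1)$. This is the right side of \eqref{Peta} for the solution $v$ with $v(\eta)=0$ and $v'(\eta)=1$. Fix a small $\eta_0$ and let $|k|\leq1$. On $[\eta,\eta_0]$, the function $\zeta=v/Z$ obeys $(Z^2\zeta')'=-k^2Z^2\zeta$, so
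\be
\zeta(\xi)=Z(\eta)\,g(\eta,\xi)-k^2\int_\eta^\xi g(\bar\xi,\xi)\,Z^2(\bar\xi)\,\zeta(\bar\xi)\,d\bar\xi\,,\qquad
g(\bar\xi,\xi)=\int_{\bar\xi}^{\xi}Z^{-2}\,.
\ee
Here $g\leq c\ln(\xi/\bar\xi)$, so the kernel $gZ^2$ is bounded. Gronwall's inequality gives
\be
|\zeta|+|Z^2\zeta'|\leq c\sqrt\eta\,|\ln\eta|\quad\text{on }[\eta,\eta_0]\,.
\ee
The same bound then holds for $\|v\|$ on $[\eta_0,\eta_1]$. Since $|W|Z^2\leq c/\xi$, we find from \eqref{Peta} that $C=O(\eta|\ln\eta|^3)$, uniformly for $|k|\leq1$. Writing $C=\sum_jC_j(\eta)k^j$ and using Cauchy's formula, we conclude that
\be \label{zero}
C_j(\eta)\to0\quad\text{as }\eta\to0\,,\quad\text{for every }j\,.
\ee

{\bf Step 4: The leading coefficient.} First let $n=2$, and write $P_\eta=Au^2+2Buu'+Cu'^2$. Differentiating \eqref{Peta} gives $B=-C'/2$, $A=C''/2+(k^2-U)C$, and
\be \label{third}
C'''+4(k^2-U)C'-2U'C=2(W+\theta k^2)\,.
\ee
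Suppose that $C\not\equiv0$, and let $D$ be its degree in $k$. The terms of order $k^{D+2}$ give $C_D'=0$, unless $D=0$ and $\theta\neq0$. But $C_D'=0$ and \eqref{zero} would force $C_D\equiv0$. So if $\theta=0$, then $C\equiv0$, and hence $A=B=W=0$. If $\theta\neq0$ and $W=0$, then $C\not\equiv0$, so $D=0$ and $C=\theta\eta/2$. The terms of order $k^0$ in \eqref{third} then give $2U+\eta U'=0$, which is (b).

Now let $n\neq2$, and suppose that $P_\eta\not\equiv0$. Write $P_\eta(u,k\tilde u)=\sum_{j\leq D}k^jR_j(\eta;u,\tilde u)$ with $R_D\not\equiv0$. Conservation of $P_\eta$ says that this sum is annihilated by
\be
\partial_\eta+kJ+k^{-1}Uu\,\partial_{\tilde u}\,,\qquad J=\tilde u\,\partial_u-u\,\partial_{\tilde u}\,.
\ee
At order $k^{D+1}$ we get $JR_D=0$, so $R_D$ takes a single value $r(\eta)$ on the unit circle in the $(u,\tilde u)$ plane. At order $k^D$ we get $\partial_\eta R_D+JR_{D-1}=0$, whose average over the circle is $r'=0$. But $r=R_D(\eta;0,1)$ is the coefficient of $k^D$ in $k^nC$, so $r=0$ by \eqref{zero}. By homogeneity $R_D\equiv0$, a contradiction.
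\end{proof}

The radiation and dust universes escape the lemma at Step 3. In their invariants, the coefficient of $u'^2$ does not vanish at the big bang.

\section{Impossibility of Local Regularization at Two Times} \label{nonlinear}

We can now state the main result.

\begin{theorem} \label{main}
Let $V$ be analytic, nonconstant, and satisfy \eqref{V}. Let $w_1$ and $w_2$ be local weights at $H_1$ and $H_2$, where $H_1>H_2>0$.

(a) Suppose that $w_1$ and $w_2$ agree. Then $w_1$ is constant on each component of $\mathcal S_{12}$. In every sector, its Taylor series about each point of $\mathcal S_{12}$ reduces to that constant. In particular, if $w_1\geq0$, then $\int_{\mathcal S_{12}}f_1\,\GHS$ is zero or infinite.

(b) Suppose that $0$ is a regular value of $f_1$ and $f_2$, and that the cutoffs $w_1\leq0$ and $w_2\circ E\leq0$ select the same solutions near $\mathcal S_{12}$ in every sector. Then the subset of $\mathcal S_{12}$ that they select has zero or infinite GHS measure.
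\end{theorem}

The restriction to nonconstant potentials is necessary. For constant $V$, the local integral $\int\Pi\sqrt h\,d^3x$ is exactly conserved and is proportional to $a^3$ along each ray.

We first examine \eqref{agree} at second order in the amplitude of the wave. This will show that the weights are constant on minisuperspace and will also prove (b). We then treat the higher orders.

\subsection{Contribution of Backreaction} \label{back}

Let $b\in\mathcal S_{12}$ be kinetic, and let $\chi_0(\eta)$ be its solution, with $H=H_i$ at $\eta=\eta_i$. By a {\em test family} in a given sector we mean data at $H=H_1$ of the following kind. We take $\gamma=p_\gamma=0$, and take $(\beta,\beta')$ to be $\epsilon$ times a fixed pair. We let $(a,\varphi)$ be smooth even functions of $\epsilon$ that take their values at $b$ when $\epsilon=0$. Finally, we solve the constraint for $p_\varphi$, which is possible because $\dot\varphi\neq0$.

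\begin{lemma} \label{grad}
Suppose that $df_1=d(f_2\circ E)$ at $b$. Suppose also that, for each sector and each fixed pair, there is a test family along which $w_1-w_2\circ E$ has no term of order $\epsilon^2$. Then $df_1=0$ at $b$.
\end{lemma}

\begin{proof}
There is a unique vector $X$ tangent to $\mathcal S_1$ at $b$ such that $df_1=\omega(X,\cdot)$ on $\mathcal S_1$. Extend it to a solution $X(\eta)$ of the linearized FLRW equations. These equations preserve $\omega$. Moreover, the time translation $T=\chi_0'$ has zero symplectic product with every vector satisfying the linearized constraint $d\mathcal H_0=0$. Hence
\be \label{df}
df_i=\omega(X(\eta_i),\cdot)\quad\text{on the tangent space of }\mathcal S_i\,,\qquad i=1,2\,.
\ee
This remains true if a multiple of $T$ is added to $X$, and we choose the multiple as in Lemma \ref{bang}(c). Let $\delta a,\delta\varphi$ be the components of $X$, and put $s=\delta a/a$. Then
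\be \label{W}
W=\delta\!\left(\frac{a''}{a}\right)=\frac{(a^2s')'}{a^2}=O(\eta^{-2})\,.
\ee

Since \eqref{Ham} is even in $(\beta,p_\beta)$, a test family evolves with $\chi=\chi_0+\epsilon^2Y+O(\epsilon^4)$, and with $\gamma$ and $p_\gamma$ of order $\epsilon^2$. For the rest of this proof, $\beta$ denotes the first order coefficient of the wave amplitude. At order $\epsilon^2$, the constraint reads
\be \label{con}
d\mathcal H_0(Y)=-\mathcal H_2\,,\qquad \mathcal H_2=a^2(\beta'^2+k^2\beta^2)\,.
\ee
By Hamilton's equations, $Y$ satisfies the linearized FLRW evolution equations, except that the equation for $p_a'$ acquires the source $2a(\beta'^2-k^2\beta^2)$. Using the wave equation and \eqref{W}, we obtain
\be \label{flux}
\begin{aligned}
\frac{d}{d\eta}\,\omega(X,Y)&=-2sa^2(\beta'^2-k^2\beta^2)=-2s\,(a^2\beta\beta')'\\
&=\left(a^2s'\beta^2-2sa^2\beta\beta'\right)'-Wu^2\,.
\end{aligned}
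\ee

The perturbed solution has $H=H_i$ at a time $\eta_i+\epsilon^2t_i+O(\epsilon^4)$. On that slice, the second order change in $\chi$ is $Y_i=Y(\eta_i)+t_iT(\eta_i)$. It satisfies \eqref{con} and $dH(Y_i)=0$, and we have $\omega(X,Y_i)=\omega(X,Y)|_{\eta_i}$. By (L2), $p_\gamma$ does not contribute to $w_i$ at this order, and by (L1) neither does $\gamma$. The coefficient of $\epsilon^2$ in $w_i$ is therefore $d_\chi w_i(Y_i)$ plus a quadratic form in $(\beta,\beta')$.

Consider the linear functional $d_\chi w_i-\omega(X,\cdot)$ on the three dimensional space $dH=0$. By \eqref{df}, it vanishes on the kernel of $d\mathcal H_0$, so it is a multiple of $d\mathcal H_0$. The multiple does not depend on $k$. By \eqref{con}, the value of this functional on $Y_i$ is a fixed multiple of $\mathcal H_2$. Hence the coefficient of $\epsilon^2$ in $w_i$ is
\be \label{coef}
\omega(X,Y)\big|_{\eta_i}+q_i(\beta,\beta')\big|_{\eta_i}\,,
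\ee
where $q_i$ is a quadratic form with coefficients polynomial in $k$. By (L3) and the form of $\mathcal H_2$, the form $q_i$ is a multiple of $\beta'^2$ when $k=0$.

We equate \eqref{coef} for $i=1$ and $i=2$ and use \eqref{flux}. The vector $Y$ drops out, leaving
\be
P_2\big|_{\eta_2}-P_1\big|_{\eta_1}=\int_{\eta_1}^{\eta_2}Wu^2\,d\eta\,,\qquad
P_i=q_i+\left(a^2s'\beta^2-2sa^2\beta\beta'\right)_{\eta_i}\,.
\ee
This is \eqref{two} with $n=2$ and $\theta=0$. The functions $U$ and $W$ are analytic because $V$ is, and Lemma \ref{bang} supplies the other hypotheses with $Z=a$. By Lemma \ref{rigid}(a), $P_1=0$ and $W=0$.

Setting $k=0$ in $P_1=0$, the coefficients of $\beta\beta'$ and $\beta^2$ give $s(\eta_1)=s'(\eta_1)=0$. Since $(a^2s')'=0$, it follows that $\delta a$ vanishes identically. The variation of \eqref{U} then gives $V_\varphi\,\delta\varphi=0$. Now $V_\varphi(\varphi(\eta))$ has only isolated zeros, because both $V$ and $\varphi(\eta)$ are analytic and nonconstant. Thus $\delta\varphi=0$, so $X=0$ and $df_1=0$.
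\end{proof}

If $w_1$ and $w_2$ agree, Lemma \ref{grad} applies at every kinetic point. These points are dense, so $f_1$ is constant on each component of $\mathcal S_{12}$. Each component has infinite measure. This proves the first and last assertions of Theorem \ref{main}(a).

To prove (b), suppose that the selected set has finite, nonzero measure. By Fubini's theorem and Lemma \ref{bang}(a), some kinetic ray lies partly inside it and partly outside. That ray contains a point $b$ with $f_1(b)=0$. Near $b$, in every sector, the hypersurface $w_1=0$ is the boundary of the selected region, so $w_2\circ E$ vanishes on it. Therefore $d(f_2\circ E)$ is a nonzero multiple of $df_1$ at $b$, and we may rescale $w_2$ to make them equal. Since $df_1\neq0$, the implicit function theorem provides test families that lie in $w_1=0$. Both weights vanish along these families. Lemma \ref{grad} now gives $df_1=0$ at $b$, a contradiction.

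\subsection{Higher Orders in the Wave Amplitude}

A weight that is constant on minisuperspace might still confine the amplitude of the wave, and so define ``nearly FLRW.'' We now exclude this at every order.

Suppose that $w_1$ and $w_2$ agree. Solve the constraint for $p_\varphi$ on each slice, which preserves (L1). Assign order one to $\beta$ and $\beta'$, and order two to $p_\gamma$. Suppose that $w_1$ has a nonzero Taylor term of positive order at some point of $\mathcal S_{12}$, or that $w_2$ has one at some point of $E(\mathcal S_{12})$. Let $M$ be the least order that occurs. By continuity and Lemma \ref{bang}(a), it occurs for some kinetic solution. For that solution, write the terms of order $M$ at $\gamma=0$ as
\be
\sum_j p_\gamma^{\,j}\,P_{i,j}(\beta,\beta')\,,\qquad i=1,2\,.
\ee
Here $P_{i,j}$ is homogeneous of degree $M-2j$ and has coefficients polynomial in $k$.

At $H_1$, take data with $\gamma=0$, $p_\gamma=\epsilon^2p$, and $(\beta,\beta')$ of order $\epsilon$. By \eqref{Ham}, $p_\gamma'=-k^2a^2e^{4\gamma}\sinh^22\beta$. At $H_2$ we therefore have
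\be
p_\gamma=\epsilon^2(p-4I)+O(\epsilon^4)\,,\qquad I=k^2\int_{\eta_1}^{\eta_2}u^2\,d\eta\,.
\ee
The shifts in $a$, $\varphi$, and $\gamma$ are $O(\epsilon^2)$. They do not contribute at order $\epsilon^M$, because $f_2$ is locally constant and the terms of positive order below $M$ vanish for all nearby backgrounds and all $k$. So \eqref{agree} gives
\be \label{high}
\sum_jp^j\,P_{1,j}\big|_{\eta_1}=\sum_j(p-4I)^j\,P_{2,j}\big|_{\eta_2}\,.
\ee

Let $L$ be the largest $j$ for which $P_{1,j}$ or $P_{2,j}$ is nonzero. The coefficient of $p^L$ gives $P_{1,L}|_{\eta_1}=P_{2,L}|_{\eta_2}$. If $M>2L$, Lemma \ref{rigid}(a) shows that both vanish, contrary to the choice of $L$. Thus $M=2L$, with $L\geq1$. By (L1), $P_{1,L}=P_{2,L}$ is then a nonzero constant $P$, independent of $k$. The coefficient of $p^{L-1}$ in \eqref{high} gives
\be
P_{2,L-1}\big|_{\eta_2}-P_{1,L-1}\big|_{\eta_1}=4LP\,k^2\int_{\eta_1}^{\eta_2}u^2\,d\eta\,.
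\ee
By Lemma \ref{rigid}(b), $\eta^2a''/a$ is constant. This is an Euler equation, and the only solutions of such an equation with $a^2\asymp\eta$ are multiples of $\sqrt\eta$. For these, \eqref{U} gives $V=0$ along the entire solution. That is impossible, since $V$ is analytic and nonconstant and $\varphi$ ranges over an interval.

Thus there are no terms of positive order. By (L1), $\gamma$ enters only through the coefficients of such terms, so the whole Taylor series is constant. This completes the proof of Theorem \ref{main}. \qed

In particular, the deformed cutoff $a\leq a_ce^N$ is equivalent to the early cutoff $a\leq a_c$ only on minisuperspace. No addition of terms in the shear, the curvature, or their derivatives can preserve the equivalence when gravitational waves are present.

\section{Removal of the Cutoff; Failure of Retrodiction} \label{removal}

Theorem \ref{main} rules out exact agreement. One might hope that the discrepancy could be made small, and would disappear as the volume cutoff is removed. A simple example suggests the opposite. Two coins with slightly different biases make nearly the same prediction for one toss, but incompatible predictions for the fraction of heads in many tosses. Removing the cutoff pushes the GHS measure towards large tori, which contain many modes in any fixed band of physical wavelengths.

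We make this precise within linear perturbation theory, where we can treat scalar as well as tensor modes. The comparison of product measures that we use is due to Kakutani \cite{Kakutani}. Mutual singularity at different times is known for particular Gaussian measures, for example in the Gowdy model \cite{TorreGowdy}. What Lemma \ref{rigid} adds is that no choice of local ensembles can avoid it in the limit of large volume.

Expand one tensor polarization, or the scalar perturbation, in real Fourier modes. There is one mode for each nonzero $\mathbf k\in2\pi\mathbb Z^3$. Let $h=u/a$ be its amplitude. For scalar modes, $h$ is the perturbation of $\varphi$ on flat slices, and $u$ satisfies \eqref{mode} with $U=Z''/Z$ and $Z=a\dot\varphi/H$ \cite{MFB}. Using \eqref{FLRW}, we have
\be
\frac{Z''}{Z}=\frac{a''}{a}-a^2\left(V_{\varphi\varphi}+\frac{2\dot\varphi V_\varphi}{H}+\frac{\dot\varphi^2V}{H^2}\right),
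\ee
which is analytic even where $\dot\varphi=0$. For a kinetic solution, $Z^2\asymp\eta$ by Lemma \ref{bang}(b). Thus Lemma \ref{rigid} applies to both types of mode.

Fix a real number $\alpha$. A {\em local ensemble} at $H_i$ assigns to each background, measurably, a probability distribution for the modes whose physical wavenumber $p=k/a$ lies below a fixed cutoff, which may be infinite. We require that:
\begin{itemize}
\item[(E1)] Different modes are independent.
\item[(E2)] The pair $a^\alpha(h,\dot h)$ has a probability density that depends only on $p$, $\varphi$, and $\dot\varphi$, and is continuous in $p$ in the $L^1$ norm.
\item[(E3)] The matrix of second moments of this density is finite and is a rational function of $p$.
\end{itemize}
The densities need not be Gaussian, and those at $H_1$ and $H_2$ need not be related. A Gaussian weight $e^{-Q}$, with $Q$ a positive quadratic local integral of these modes, gives an example with $\alpha=3/2$. The boxes used in \cite{SW}, applied below a physical cutoff, give an example with $\alpha=0$. Condition (E3) also allows inverse Laplacians and $\sqrt{-D^2}$, and it is unaffected by changes of variables that are rational in $p$.

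We distribute the backgrounds in $\mathcal S_{12}$ according to the normalized measure proportional to
\be \label{reg}
g_i(a/a_c,\varphi,\dot\varphi)\,\GHS\,,
\ee
with the arguments evaluated at $H_i$. Here $g_i\geq0$ is any function for which the total measure is finite and nonzero. In particular, $g_2$ may be chosen as in \cite{CS}, so that the two distributions of backgrounds coincide. Let $\mathrm{Prob}_i$ be the resulting distribution of perturbed universes.

\begin{theorem} \label{total}
For any two local ensembles at $H_1$ and $H_2$, there is a set $\mathcal A$ of perturbed universes, independent of $a_c$, such that
\be \label{limits}
\lim_{a_c\to\infty}\mathrm{Prob}_1(\mathcal A)=1\,,\qquad
\lim_{a_c\to\infty}\mathrm{Prob}_2(\mathcal A)=0\,.
\ee
Moreover, for each kinetic ray there is a $\sigma>0$ such that
\be \label{exp}
\mathrm{Prob}_1(\text{not }\mathcal A\,|\,b)+\mathrm{Prob}_2(\mathcal A\,|\,b)\leq e^{-\sigma a_1^3}
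\ee
for all backgrounds $b$ on the ray whose volume $a_1^3$ at $H_1$ is sufficiently large.
\end{theorem}

\begin{proof}
Choose a compact interval $\mathcal I$ of positive wavenumbers below both short wavelength cutoffs. We use only the modes with $p=k/a_1\in\mathcal I$. They belong to both ensembles, since wavenumbers redshift.

Fix a kinetic ray. Along it, $a_2/a_1$ is constant, and the linear map taking $(h,\dot h)$ at $H_1$ to $(h,\dot h)$ at $H_2$ depends only on $p$. The two ensembles therefore give two densities, $\varrho_1(p)$ and $\varrho_2(p)$, for the pair $a_1^\alpha(h,\dot h)$ at $H_1$. Neither depends on $a_1$. Their overlap
\be
\mathcal B(p)=\int\sqrt{\varrho_1(p)\,\varrho_2(p)}
\ee
is continuous in $p$. By the Cauchy--Schwarz inequality, $\mathcal B\leq1$, with equality only if the densities coincide.

Suppose that $\mathcal B=1$ throughout $\mathcal I$. Use the background with $a_1=1$, for which $k=p$. Let $\Gamma_i(k)$ be the matrix of second moments of $(u,u')$ at $\eta_i$ in the $i$th ensemble. It is positive definite, and it is rational in $k$ by (E3). Since the densities coincide, $\Gamma_2=S\,\Gamma_1S^{T}$, where $S(k)$ is the evolution matrix of \eqref{mode}. The quadratic forms $\Gamma_1^{-1}$ at $\eta_1$ and $\Gamma_2^{-1}$ at $\eta_2$ therefore take equal values on every solution. Multiplying by a common denominator, we obtain \eqref{two} for $k\in\mathcal I$, with no source and with nonzero $P_1,P_2$. This contradicts Lemma \ref{rigid}(a).

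It follows that $\mathcal B$ is bounded by a constant less than one on some subinterval of $\mathcal I$. For large $a_1$, that subinterval contains at least $c\,a_1^3$ modes. Let $\mathcal R_1$ and $\mathcal R_2$ be the joint densities of all the modes in $\mathcal I$. For every background, define $\mathcal A$ by the condition $\mathcal R_1>\mathcal R_2$. By (E1), the left side of \eqref{exp} equals
\be
\int\min(\mathcal R_1,\mathcal R_2)\leq\int\sqrt{\mathcal R_1\mathcal R_2}
=\prod_{|\mathbf k|/a_1\in\mathcal I}\mathcal B(|\mathbf k|/a_1)\leq e^{-\sigma a_1^3}\,.
\ee

Finally, $\GHS$ is homogeneous in $a$. Under \eqref{reg}, the joint distribution of the ray and of $a_1/a_c$ is therefore independent of $a_c$. Almost every ray is kinetic, by Lemma \ref{bang}(a). Hence \eqref{limits} follows from \eqref{exp} by dominated convergence.
\end{proof}

The property $\mathcal A$ concerns the perturbations. The probability of inflation itself can be made to match at the two times, by tuning $g_2$. Theorem \ref{total} shows that this tuning only moves the conflict to another question.

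The theorem also gives a quantitative counterpart of the argument against retrodiction in \cite{SW}, without appeal to the second law of thermodynamics. Suppose that the perturbations were in fact drawn from a local ensemble at an early time. An observer who later counts histories using any local ensemble at the later time will assign probability at most $e^{-\sigma a_1^3}$ to a property that holds with probability at least $1-e^{-\sigma a_1^3}$. This is so even if the background is known exactly. The statement is symmetric between the two times, so it does not tell us which ensemble to believe. {\em A probability computed from a locally regularized Liouville measure depends on a choice of epoch, and that choice needs a physical justification which the measure cannot supply.}

\end{document}
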